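\documentclass[letterpaper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=1.1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\numberwithin{equation}{section}
\newcommand{\rr}{\mathbb R}
\newcommand{\EE}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\cL}{\mathcal L}
\newcommand{\cE}{\mathcal E}
\newcommand{\cI}{\mathcal I}
\newcommand{\cH}{\mathcal H}
\newcommand{\capa}{\operatorname{cap}}
\renewcommand{\Re}{\operatorname{Re}}

\begin{document}
\title{Wiener's criterion for nonlocal parabolic equations\\ and Fisher information}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent{\bf Abstract:} Let $L$ be a L\'evy operator with heat kernel $p_t$, and let $0<s\le1$. We prove that Wiener's criterion, in the form of Evans and Gariepy, characterizes the regular boundary points of $(\partial_t-L)^s$ in all bounded domains if and only if the Fisher information of $p_t$ is $O(1/t)$ as $t\to0$. No Harnack inequality, pointwise kernel bound, symmetry or scaling is assumed. In particular, the criterion holds for every isotropic unimodal $L$, and it fails for an explicit symmetric $L$ with a smooth heat kernel.

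\section{Introduction and main results}

To decide which boundary points are regular for the Dirichlet problem is a basic task of potential theory. Wiener \cite{Wi} did so for the Laplacian by a series of capacities, and his test was carried over to elliptic equations with measurable and degenerate coefficients in \cite{LSW,FJK}. For the heat equation, Evans and Gariepy \cite{EG} showed that the annuli in Wiener's series must be replaced by the regions between level surfaces of the fundamental solution; see \cite{U} for a probabilistic proof. This form of the criterion has since been obtained for variable coefficients \cite{GL,FGL}, for the degenerate operator $D_t(|y|^au)-\operatorname{div}(|y|^a\nabla u)$ by Hu and Tang \cite{HT}, and for Kolmogorov operators by Garofalo \cite{G}, each time through a strong Harnack inequality. Tests of other forms are known under Gaussian bounds \cite{TU,JKL} and for the $p$-parabolic equation \cite{AP}. For nonlocal operators, the tests in \cite{KLL,MV,H} concern stationary equations whose kernel or Green function is comparable to a function of the distance.

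The operator in \cite{HT} is the extension operator of the fractional heat operator $(\partial_t-\Delta)^s$; see \cite{NS,ST}. This leads to two questions. Does the criterion hold for general nonlocal equations of this kind, where even the ordinary Harnack inequality may be false \cite{BS}? And which property of an equation makes it hold?

Our aim is to answer both questions for translation invariant equations. More precisely, consider
\begin{equation}\label{Ls}
\mathscr L_s:=(\partial_t-L)^s,\qquad 0<s\le1,
\end{equation}
where $L$ is a L\'evy operator on $\rr^n$, $n\ge1$:
$$Lu=\sum a_{ij}D_{ij}u+b\cdot\nabla u+\int\big(u(x+y)-u(x)-y\cdot\nabla u(x)1_{|y|<1}\big)\nu(dy).$$
Here $(a_{ij})\ge0$ and $b$ are constant, and $\nu\ge0$ satisfies $\int\min(1,|y|^2)\,\nu(dy)<\infty$. The symbol $\psi$ is defined by $Le^{i\xi\cdot x}=-\psi(\xi)e^{i\xi\cdot x}$. We assume only that $L$ has a heat kernel, that is, $e^{tL}u(x)=\int u(x+y)p_t(y)dy$ for $t>0$. We use the version for which $p_t*p_h=p_{t+h}$ everywhere. The fundamental solution of \eqref{Ls} is
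\begin{equation}\label{Gam}
\Gamma(x,t;y,\tau)=c_s(t-\tau)^{s-1}p_{t-\tau}(y-x)\quad(t>\tau),\qquad c_s^{-1}=\int_0^\infty h^{s-1}e^{-h}dh,
\end{equation}
and $\Gamma=0$ for $t\le\tau$.

The operator $-\mathscr L_s$ generates a L\'evy process $Z$ with $Z_0=0$. Let $\Omega\subset\rr^{n+1}$ be bounded and open, and let $f$ be bounded and continuous on $\Omega^c$. The generalized solution of $\mathscr L_su=0$ in $\Omega$, $u=f$ on $\Omega^c$, is $H_f(z)=\EE f(z+Z_T)$, where $T$ is the exit time of $z+Z$ from $\Omega$. A point $z_0\in\partial\Omega$ is \emph{regular} if $H_f(z)\to f(z_0)$ as $\Omega\ni z\to z_0$, for every such $f$.

For a measure $\mu\ge0$ put $P_\mu(z)=\int\Gamma(z;\zeta)\mu(d\zeta)$. The capacity of a compact set $F$ is
\begin{equation}\label{capdef}
\capa(F)=\sup\{\mu(F):\ \operatorname{supp}\mu\subset F,\ P_\mu\le1\text{ everywhere}\},
\end{equation}
and that of a Borel set is the supremum over its compact subsets. For $\beta>1$ set
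$$A_k(z_0)=\{z:\ |z-z_0|\le1,\ \beta^k\le\Gamma(z_0;z)\le\beta^{k+1}\}.$$
We say that \emph{Wiener's criterion holds} if, for every bounded open $\Omega$ and every $z_0\in\partial\Omega$,
\begin{equation}\label{wiener}
z_0\text{ is regular}\quad\Longleftrightarrow\quad\sum_{k=1}^\infty\beta^k\capa(\Omega^c\cap A_k(z_0))=+\infty .
\end{equation}
The choice of $\beta$ is immaterial, by Lemmas \ref{L22} and \ref{L23}. Finally, the energy of $u\in L^2$ and the \emph{Fisher information} of $0\le f\in L^1$ are
\begin{equation}\label{fisher}
\cE(u)=(2\pi)^{-n}\int\Re\psi(\xi)\,|\widehat u(\xi)|^2d\xi,\qquad\cI(f)=\cE(\sqrt f).
\end{equation}

Our main result is the following.

\begin{theorem}\label{T1}
Let $L$ be a L\'evy operator with heat kernel $p_t$. The following statements are equivalent:
\begin{enumerate}
\item[\rm(i)] Wiener's criterion holds for $\mathscr L_s$ for some $s\in(0,1]$;
\item[\rm(ii)] Wiener's criterion holds for $\mathscr L_s$ for every $s\in(0,1]$;
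\item[\rm(iii)] $\limsup_{t\to0^+}t\,\cI(p_t)<\infty$;
\item[\rm(iv)] $\liminf_{t\to0^+}\|p_t*\sqrt{p_t}\,\|_{L^2}>0$.
\end{enumerate}
\end{theorem}

We remark that for $L=\Delta$ one has $4\cI(p_t)=-\int p_t\Delta\log p_t=n/(2t)$. Thus (iii) is an integrated Li--Yau inequality (compare \cite{WZ}), and $t\,\cI(p_t)$ plays the role of a dimension. The case $L=\Delta$, $s=1$ gives the theorem of \cite{EG}. Conditions (iii) and (iv) are easy to test.

\begin{corollary}\label{C1}
Let $0<s\le1$.
\begin{enumerate}
\item[\rm(a)] Wiener's criterion holds for $\mathscr L_s$ if every $p_t$ is even and has convex superlevel sets. It also holds if $L$ is stable, with any nondegenerate spectral measure.
\item[\rm(b)] The class of $L$ for which it holds is closed under sums. It is also closed under replacing $(a_{ij})$ and $\nu$ by a comparable matrix and a comparable measure, and $b$ by any vector.
\item[\rm(c)] It fails for the following operator on $\rr$, whose heat kernel is smooth:
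\begin{equation}\label{ex}
Lu(x)=\sum_{j=1}^\infty j^2\big(u(x+2^{-j})+u(x-2^{-j})-2u(x)\big).
\end{equation}
\end{enumerate}
\end{corollary}

By \cite{Wa}, part (a) covers every isotropic $L$ with a radially nonincreasing L\'evy density of infinite mass, including operators of logarithmic or oscillating order.

The implication (iii)$\Rightarrow$(ii) comes from an estimate that needs no time variable. Let $\cL$ be a L\'evy operator on $\rr^N$ whose resolvent has a kernel, $(\lambda-\cL)^{-1}u(x)=\int u(x+y)g_\lambda(y)dy$, and let $g=g_1$. Define regularity, capacity and \eqref{wiener} as above, using the fundamental solution $\Gamma(x;y)=g(y-x)$ of $1-\cL$, and define $\cI$ using the symbol of $\cL$. Let $V_F$ be the equilibrium potential of $F$, and put
$$W(B)=\int_0^\infty\capa(B\cap\{g>a\})\,da .$$

\begin{theorem}\label{T2}
Suppose that $g$ is unbounded and that
\begin{equation}\label{K}
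K:=\sup_{\lambda\ge1}\lambda\,\cI(g_\lambda*g_\lambda)<\infty .
\end{equation}
Then Wiener's criterion holds for $\cL$. Moreover, there is an absolute constant $C$ such that every compact set $F\not\ni0$ with $V_F(0)<1/4$ satisfies
\begin{equation}\label{two}
V_F(0)\le W(F)\le C(1+K)V_F(0).
\end{equation}
\end{theorem}

\begin{corollary}\label{C2}
Let $L$ satisfy {\rm(iii)}, and let $\phi$ be an unbounded complete Bernstein function with $\phi(0)=0$. Then Theorem $\ref{T2}$ applies to $\cL=-\phi(\partial_t-L)$.
\end{corollary}

The operators $\phi(\partial_t-\Delta)$ are the ones that arise as Dirichlet-to-Neumann maps when the weight $|y|^a$ of \cite{HT} is replaced by a general weight $w(y)$; compare \cite{KM}. No scaling condition on $\phi$ is needed. We do not treat variable coefficients, and we do not claim that \eqref{K} is necessary for operators other than \eqref{Ls}.

The integral $W(E)$ counts the levels of $g$ at which the process meets $E$. We bound this number by an additive functional of Hellinger type, and show that the variance of the functional is at most $C(1+K)$ times its mean. This variance estimate takes the place of the strong Harnack inequality. Several tools are borrowed: second moments and level sets of the Green function go back to Lamperti \cite{La}, Hellinger processes are treated in \cite{JS}, and Lemma \ref{L41} is an elementary case of McIntosh's quadratic estimates \cite{Mc}.

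The rest of the paper has five sections. Section 2 collects facts on capacity and potentials. In Section 3 we study the Fisher information and check the examples. Section 4 contains the variance estimate. We prove Theorem \ref{T2} in Section 5, and Theorem \ref{T1} and the corollaries in Section 6.

The letters $c,C$ stand for positive constants that may change at each occurrence. In Sections 4 and 5 they are absolute. We write $\mathcal B_r$ for the open ball of radius $r$ about $0$.

\section{Fundamental solution, capacity and potentials}

Let $\cL$ be a L\'evy operator on $\rr^N$ with coefficients $a_{ij},b,\nu$, symbol $\Psi$, process $Z$ and resolvent kernels $g_\lambda$. For a Borel set $B$ let $T_B^x=\inf\{t>0:x+Z_t\in B\}$, $T_B=T_B^0$ and $V_B(x)=\EE e^{-T_B^x}$. Let $V_B^*$ be the same function for $-Z$. The following facts are standard; see \cite[Chapters I, II]{Be}, \cite[Sections 41--43]{Sa} and \cite[Chapters I, II]{BG}.

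\begin{proposition}\label{P21}
\begin{enumerate}
\item[\rm(a)] Exactly one version of $g_\lambda$ is $\lambda$-excessive for $-Z$, and we always use it. It is lower semicontinuous, and $g_\lambda=g_\ell+(\ell-\lambda)g_\lambda*g_\ell$ for $\ell>\lambda$.
\item[\rm(b)] $V_B$ is lower semicontinuous. Either $T_B=0$ a.s.\ or $T_B>0$ a.s. In the second case $B$ is called \emph{thin}.
\item[\rm(c)] $\capa(B)=\int V_B=\int V_B^*$. The capacity is countably subadditive. It is continuous along increasing sequences of Borel sets and decreasing sequences of compact sets.
\item[\rm(d)] If $B$ is bounded, there are measures $\mu_B,\mu_B^*$ on $\overline B$, of mass $\capa(B)$, with $V_B=P_{\mu_B}$ and $V_B^*=g*\mu_B^*$. If $B$ is open and $g\ge a>0$ on $B$, then $V_B^*=1$ on $B$ and $V_B^*\le g/a$ everywhere.
\item[\rm(e)] If $F$ is compact and $0\notin F$, then $V_F(0)=\inf\{V_O(0):O\supset F\text{ open}\}$.
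\end{enumerate}
\end{proposition}

In the next two lemmas we assume that $g$ is unbounded.

\begin{lemma}\label{L21}
{\rm(i)} $\capa(\{0\})=0$ and $V_{\{0\}}\equiv0$.
{\rm(ii)} $\capa(\{g>a\})\le1/a$.
{\rm(iii)} $V_F(0)\le W(F)$ for compact $F$.
{\rm(iv)} $\cE(V_B^*)\le\capa(B)$ for bounded $B$.
\end{lemma}

\begin{proof}
Part (i) follows from \eqref{capdef} and Proposition \ref{P21} (b), (c). For compact $F$ we have
$$1\ge V_F(0)=\int g\,d\mu_F=\int_0^\infty\mu_F(\{g>a\})\,da .$$
Taking $F\subset\{g>a\}$ gives (ii). Since restrictions of $\mu_F$ are admissible in \eqref{capdef}, we also get (iii). Let $\eta_\epsilon$ be the Gaussian kernel with Fourier transform $e^{-\epsilon|\xi|^2}$. As $V_B^*=g*\mu_B^*$, Plancherel's theorem gives
$$(2\pi)^{-N}\int\Re(1+\Psi)\,|\widehat{V_B^*}|^2e^{-\epsilon|\xi|^2}d\xi=\int V_B^**\eta_\epsilon\,d\mu_B^*\le\capa(B).$$
Letting $\epsilon\to0$ proves (iv).
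\end{proof}

\begin{lemma}\label{L22}
Let $\Omega$ be bounded and open, $z_0=0\in\partial\Omega$, and $E=\Omega^c\cap\overline{\mathcal B}_1$.
\begin{enumerate}
\item[\rm(i)] The point $0$ is regular if and only if $E$ is not thin.
\item[\rm(ii)] The series in \eqref{wiener} converges if and only if $W(E)<\infty$.
\item[\rm(iii)] If $W(E)<\infty$, then $E$ is thin.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) By right continuity of the paths, $E$ is thin if and only if $\Omega^c$ is. If $\Omega^c$ is not thin, lower semicontinuity gives $V_{\Omega^c}(x)\to1$ as $x\to0$. Then the exit time of $x+Z$ tends to $0$ in probability, so $H_f(x)\to f(0)$. If $T=T_{\Omega^c}>0$ a.s., take $f=\min(|x|,1)$. By the Markov property and Lemma \ref{L21} (i),
$$\EE[H_f(Z_t);t<T]=\EE[f(Z_T);t<T]\to\EE f(Z_T)>0\qquad(t\to0^+).$$
Since $Z_t\to0$, the point $0$ is not regular.

(ii) Put $c(a)=\capa(E\cap\{g>a\})$ and $c_k=\capa(\Omega^c\cap A_k(0))$. Then $c_k\le c(\beta^{k-1})$. Since $\capa(\{g=\infty\})=0$, we also have $c(\beta^k)\le\sum_{j\ge k}c_j$. Multiply by $\beta^k$ and sum, noting that $c$ is bounded and nonincreasing.

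(iii) By Lemma \ref{L21} and dominated convergence,
$$V_{E\cap\overline{\mathcal B}_r}(0)\le\int_0^\infty\min\{\capa(\overline{\mathcal B}_r),c(a)\}\,da\to0\qquad(r\to0^+).$$
So $E\cap\overline{\mathcal B}_r$ is thin for small $r$, and hence so is $E$.
\end{proof}

Now let $\cL=-\mathscr L_s$. It is convenient to reflect the time axis. Then $Z_h=(X_{\Sigma_h},\Sigma_h)$, where $X$ is generated by $L$ and $\Sigma$ is an independent $s$-stable subordinator ($\Sigma_h=h$ if $s=1$). Thus $\Psi(\xi,\tau)=(\psi(\xi)-i\tau)^s$ and
\begin{equation}\label{gs}
g_\lambda(x,t)=t^{s-1}E_{s,s}(-\lambda t^s)\,p_t(x)\,1_{t>0}.
\end{equation}
Here $E_{s,s}$ is the Mittag-Leffler function; $E_{s,s}(-r)$ is continuous and positive, and decreases from $c_s$ to $0$ on $[0,\infty)$. By the semigroup identity for $p_t$, we have $\ell g_{\lambda+\ell}*g_\lambda=g_\lambda-g_{\lambda+\ell}\uparrow g_\lambda$ everywhere as $\ell\to\infty$. So \eqref{gs} is the excessive version. The function $g$ is unbounded, because $p_t\,dx\to\delta_0$ as $t\to0$.

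\begin{lemma}\label{L23}
For $\cL=-\mathscr L_s$, Lemma $\ref{L22}$ {\rm(ii)} remains true when the series is formed with the kernel \eqref{Gam} and its capacity.
\end{lemma}

\begin{proof}
We argue in the original time variable. The kernel of $1+\mathscr L_s$ is at most \eqref{Gam}, and by \eqref{gs} the two are comparable for $t-\tau\le3$. Let $\mu$ be a measure on $\overline{\mathcal B}_1$ whose potential for the first kernel is at most $1$. Its potential $P_\mu$ for \eqref{Gam} is then at most $C$ for $t\le2$. For $t>2$, since $h^{s-1}$ is nonincreasing, $P_\mu(\cdot,t)\le e^{(t-2)L}P_\mu(\cdot,2)\le C$. Hence the two capacities are comparable on subsets of $\overline{\mathcal B}_1$, and the proof of Lemma \ref{L22} (ii) applies.
\end{proof}

From now on, $\capa$ always refers to the kernel $g$.

\section{Fisher information}

\subsection{Basic properties}

By Plancherel's theorem,
\begin{equation}\label{form}
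\cE(u)=\int\sum a_{ij}D_iuD_ju\,dx+\frac12\int\|u(\cdot+y)-u\|_2^2\,\nu(dy)
\end{equation}
for smooth $u\in L^2$. Let $Z'$ be an independent copy of $Z$. For $h>0$ and $u\in L^2$ put
$$\cE_h(u)=\frac1{2h}\EE\|u(\cdot+Z_{h/2}-Z'_{h/2})-u\|_2^2=(2\pi)^{-N}\int\frac{1-e^{-h\Re\Psi}}h|\widehat u|^2d\xi,$$
and $\cI_h(f)=\cE_h(\sqrt f)$. Then $\cE_h\uparrow\cE$ as $h\downarrow0$, and $\cI_h(f)\le\|f\|_1/h$. The first formula for $\cE_h$ shows that
\begin{equation}\label{sup}
\cE(\sup_ku_k)\le\sum_k\cE(u_k)\qquad(u_k\ge0,\ \sup_ku_k\in L^2).
\end{equation}
The function $(\sqrt u-\sqrt v)^2$ is convex and homogeneous of degree one. Therefore $\cI_h$ and $\cI$ are positively homogeneous and subadditive, also under integral mixtures. In particular, for a measure $\rho\ge0$ of mass $|\rho|$,
\begin{equation}\label{conv}
\cI_h(f*\rho)\le|\rho|\,\cI_h(f),\qquad\cI(f*\rho)\le|\rho|\,\cI(f).
\end{equation}

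We shall also use the convex homogeneous function
$$\Phi(u,v)=\frac{(u-v)^2}{u+v},\qquad(\sqrt u-\sqrt v)^2\le\Phi(u,v)\le2(\sqrt u-\sqrt v)^2,$$
with $\Phi(0,0)=0$. For a finite measure $\rho\ge0$ let $J(\rho,y)=\int\Phi(d\rho,d(\rho*\delta_y))$, computed with densities relative to any dominating measure. Then $J$ is homogeneous and subadditive in $\rho$, and $J(\rho,y)\le2|\rho|$.

Write $r_\lambda=\lambda g_\lambda$ and $q_\lambda=r_\lambda*r_\lambda$. These are probability densities, and \eqref{K} says that $\cI(q_\lambda)\le K\lambda$ for $\lambda\ge1$. The first lemma shows that it suffices to control a fixed portion of $r_\lambda$.

\begin{lemma}\label{L31}
Suppose there are $c\in(0,1)$ and $K_0,\lambda_0\ge1$ with the following property: for every $\ell\ge\lambda_0$ there is $0\le f\le r_\ell$ with $\int f\ge c$ and $\cI(f)\le K_0\ell$. Then \eqref{K} holds.
\end{lemma}

\begin{proof}
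We may assume $\int f=c$. Split $r_\ell=f+(r_\ell-f)$. By \eqref{conv}, for any probability density $w$,
$$\cI_h(w*r_\ell)\le K_0\ell+(1-c)\cI_h(w).$$
Hence $\cI_h(r_\ell^{*(j+2)})\le K_0\ell/c+(1-c)^j\cI_h(q_\ell)$ for $j\ge0$. Let $\delta=\min(c^2/2,1/\lambda_0)$, $\lambda\ge1$ and $\ell=\lambda/\delta$. The resolvent identity gives
$$q_\lambda=\sum_{j\ge0}(j+1)\delta^2(1-\delta)^jr_\ell^{*(j+2)},$$
and the coefficients sum to $1$. Thus $\cI_h(q_\lambda)\le K_0\ell/c+\delta^2c^{-2}\cI_h(q_\ell)$. The number $K_h=\sup_{\lambda\ge1}\cI_h(q_\lambda)/\lambda$ is at most $1/h$, and we have shown that $K_h\le K_0/(c\delta)+K_h/2$. So $K_h\le2K_0/(c\delta)$. Let $h\to0$.
\end{proof}

\begin{lemma}\label{L32}
For all $\lambda,t>0$ we have $\EE J(q_\lambda,Z_t)\le t\,(6\lambda+16\,\cI(q_\lambda))$.
\end{lemma}

\begin{proof}
Let $q=q_\lambda*\eta_\epsilon$. It is positive and smooth with bounded derivatives, and $\cI(q)\le\cI(q_\lambda)$. If $\cL^*$ is the generator of $-Z$, then $\cL^*q=\lambda(q-r_\lambda*\eta_\epsilon)$, so $\|\cL^*q\|_1\le2\lambda$.

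For $\alpha>0$ put $k_\alpha(v)=\Phi(\alpha,v)=v-3\alpha+4\alpha^2/(\alpha+v)$. Then $|k_\alpha'|\le3$ on $[0,\infty)$, and
$$k_\alpha(v)-k_\alpha(u)-k_\alpha'(u)(v-u)=\frac{4\alpha^2(v-u)^2}{(\alpha+u)^2(\alpha+v)}\le4\Phi(u,v).$$
In particular $k_\alpha''(u)\le4/u$. By the chain rule, for every $\alpha$,
$$\cL^*(k_\alpha\circ q)(x)\le\varrho(x):=3|\cL^*q|+\frac4q\sum a_{ij}D_iqD_jq+4\int\Phi(q(x),q(x-y))\,\nu(dy).$$
By \eqref{form}, $\int\varrho\le6\lambda+16\,\cI(q)$. Dynkin's formula with $\alpha=q(x)$ gives
$$\EE\,\Phi(q(x),q(x-Z_t))\le\int_0^t\EE\varrho(x-Z_h)\,dh .$$
Integrate in $x$, let $\epsilon\to0$, and use Fatou's lemma.
\end{proof}

\begin{lemma}\label{L33}
Let $\phi$ be an unbounded complete Bernstein function with $\phi(0)=0$. If $\cL$ satisfies \eqref{K}, then $-\phi(-\cL)$ has resolvent kernels and satisfies \eqref{K}.
\end{lemma}

\begin{proof}
A superscript $\phi$ will refer to $-\phi(-\cL)$, whose symbol is $\phi(\Psi)$. Write $\phi(z)=b_0z+\int(1-e^{-hz})\Pi(dh)$. Then
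$$\cE^\phi(u)=b_0\cE(u)+\frac12\int\EE\|u(\cdot+Z_h)-u\|_2^2\,\Pi(dh).$$
By Lemma \ref{L32}, for $\ell\ge1$,
$$\cI^\phi(q_\ell)\le b_0K\ell+\int\min\{1,(3+8K)h\ell\}\,\Pi(dh)\le C(1+K)\phi(\ell).$$
For $\ell<1$, $q_\ell$ is the convolution of $q_1$ with a probability measure, so $\cI^\phi(q_\ell)\le\cI^\phi(q_1)$.

The reciprocal of a complete Bernstein function is a Stieltjes function \cite[Theorem 7.3]{SSV}. Hence there is a probability measure $m_\lambda$ on $(0,\infty)$ such that
$$\frac\lambda{\lambda+\phi(z)}=\int\frac\ell{\ell+z}\,m_\lambda(d\ell),\qquad\text{and so}\qquad r_\lambda^\phi=\int r_\ell\,m_\lambda(d\ell).$$
Let $\lambda\ge\phi(1)$, and define $\ell_0>1$ by $\phi(\ell_0)=3\lambda$. Taking $z=\ell_0$ shows that $m_\lambda([\ell_0,\infty))\le1/2$. Also $q_{2\ell}\le4r_\ell$, because $\ell^2te^{-2\ell t}\le\ell e^{-\ell t}$. Therefore
$$f=\frac14\int_{(0,\ell_0)}q_{2\ell}\,m_\lambda(d\ell)$$
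satisfies $f\le r_\lambda^\phi$, $\int f\ge1/8$ and $\cI^\phi(f)\le C(1+K)\phi(2\ell_0)\le6C(1+K)\lambda$. Apply Lemma \ref{L31}.
\end{proof}

\subsection{Fisher information of the heat kernel}

\begin{lemma}\label{L34}
Each of the conditions {\rm(iii)} and {\rm(iv)} of Theorem $\ref{T1}$ is equivalent to each of the following:
\begin{enumerate}
\item[\rm(v)] there is $c>0$ such that, for every small $r>0$, some $t\in[r,2r]$ satisfies $\|p_r*\sqrt{p_t}\|_2\ge c$;
\item[\rm(vi)] the operator $-\mathscr L_1$ satisfies \eqref{K}.
\end{enumerate}
\end{lemma}

\begin{proof}
By Plancherel's theorem and Jensen's inequality, $\|p_t*\sqrt{p_t}\|_2^2\ge\exp(-2t\,\cI(p_t))$. So (iii) implies (iv), and clearly (iv) implies (v).

Assume (v), and put $f_0=(p_r*\sqrt{p_t})^2$. Then $f_0\le p_{r+t}$ by the Cauchy--Schwarz inequality, $\int f_0\ge c^2$, and $\cI(f_0)\le\sup_{v\ge0}ve^{-2rv}\le1/r$. For $-\mathscr L_1$ we have $r_\lambda(x,\tau)=\lambda e^{-\lambda\tau}p_\tau(x)$, and the energy of $u$ is $\int\cE(u(\cdot,\tau))d\tau$. With $\lambda=1/r$ let
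$$f(x,\tau)=\lambda e^{-4}\,1_{(3r,4r)}(\tau)\,(f_0*p_{\tau-r-t})(x).$$
Then $f\le r_\lambda$ and $\int f\ge e^{-4}c^2$. By \eqref{conv}, its Fisher information is at most $\lambda$. Lemma \ref{L31} gives (vi).

Finally, $\cI(p_t)$ is nonincreasing in $t$ by \eqref{conv}. So (vi) gives, for $\lambda\ge1$,
$$K\lambda\ge\int_0^\infty\lambda^2te^{-\lambda t}\,\cI(p_t)\,dt\ge(1-2/e)\,\cI(p_{1/\lambda}),$$
which implies (iii).
\end{proof}

\begin{lemma}\label{L35}
The operators in Corollary $\ref{C1}$ {\rm(a)} satisfy {\rm(iv)}. The operations in {\rm(b)} preserve {\rm(iii)}. The operator \eqref{ex} has a smooth heat kernel and violates {\rm(iii)}.
\end{lemma}

\begin{proof}
Let $p$ be an even probability density with convex superlevel sets $D_\alpha=\{p>\alpha\}$. If $\alpha\le\alpha'$, $x\in\frac12D_\alpha$ and $y\in\frac12D_{\alpha'}$, then $x$ and $x-y$ lie in $D_\alpha$. Since $\int|D_\alpha|d\alpha=1$,
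\begin{align*}
\|p*\sqrt p\|_2\ge\int\sqrt p\,(p*\sqrt p)&\ge\iint\min\{p(x),p(x-y)\}\,p(y)\,dxdy\\
&\ge\iint_{\alpha\le\alpha'}|\tfrac12D_\alpha|\,|\tfrac12D_{\alpha'}|\,d\alpha\,d\alpha'=\tfrac12\,4^{-n}.
\end{align*}
If $L$ is stable, $p_t$ is an affine image of $p_1$, and $\|p_t*\sqrt{p_t}\|_2$ does not depend on $t$.

The heat kernel of $L^1+L^2$ is $p_t^1*p_t^2$. By \eqref{conv}, its Fisher information is at most $\cI^1(p_t^1)+\cI^2(p_t^2)$. If $L'$ is comparable to $L$ with constant $C$, then $L'-L/C$ is a L\'evy operator. So $p_t'$ is the convolution of $p_{t/C}$ with a probability measure, and $\cI'(p_t')\le C\cI(p_{t/C})$.

For \eqref{ex} we have $\psi(\xi)=2\sum j^2(1-\cos2^{-j}\xi)$. For $|\xi|\ge2$, the term with $1\le2^{-j}|\xi|<2$ gives $\psi(\xi)\ge c\log^2|\xi|$. Hence $p_t$ is smooth. On the other hand,
$$\psi(2^j\pi)=2\sum_{i\ge j}i^2(1-\cos2^{j-i}\pi)\le Cj^2 .$$
Evaluating Fourier transforms at $2^j\pi$, we obtain
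$$2e^{-Ctj^2}\le\|p_t(\cdot+2^{-j})-p_t\|_1\le2\|\sqrt{p_t}(\cdot+2^{-j})-\sqrt{p_t}\|_2 .$$
Thus $\cI(p_t)\ge c\sum_{j\le t^{-1/2}}j^2\ge ct^{-3/2}$ for $t\le1$.
\end{proof}

\section{A variance estimate}

In this section we assume \eqref{K} and put $K_1=10+16K$.

Fix $M>0$. Kill $Z$ at an independent exponential time of rate $1$, and observe it at the jump times of an independent Poisson process of rate $M$. This gives a random walk $S_0=0,S_1,\dots,S_\zeta$ with $\EE\zeta=M$. Its steps have the defective density $\pi=Mg_{M+1}$, of mass $\theta=M/(M+1)$. Put
$$Pu(x)=\int u(x+y)\pi(y)dy,\qquad G=Mg,\qquad\omega=\delta_0+G\,dx .$$
By the resolvent identity, $G=\pi+\pi*G$. Equivalently, $\omega=\delta_0+\omega*\pi=\sum_{j\ge0}\pi^{*j}$.

Almost surely $S_1,\dots,S_\zeta$ lie in $\mathcal S=\{x\ne0:0<G(x)<\infty\}$. On this set define
\begin{equation}\label{gamma}
\gamma(x)=\frac1{G(x)}\int\Phi(G(x),G(x-y))\,\pi(y)dy .
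\end{equation}
Since $\Phi(u,v)\le u+v$, we have $0\le\gamma\le2$.

\begin{proposition}\label{P41}
Let $O\subset\mathcal S$ be a Borel set and $\Lambda=\sum_{j=1}^\zeta(\gamma1_O)(S_j)$. Then
$$\operatorname{Var}\Lambda\le CK_1\,\EE\Lambda .$$
\end{proposition}

We need two lemmas. For $\kappa>0$ set
$$A=I-P,\qquad R_\kappa=\kappa(\kappa+A)^{-1},\qquad Q_\kappa=R_\kappa(I-R_\kappa).$$

\begin{lemma}\label{L41}
If $P$ is any operator of norm less than $1$ on a real Hilbert space, then $\|R_\kappa\|\le1$, $\|I-R_\kappa\|\le1$, and
$$\int_0^\infty\|Q_\kappa u\|^2\frac{d\kappa}\kappa\le\frac12\|u\|^2,\qquad140\int_0^\infty Q_\kappa^4\,\frac{d\kappa}\kappa=I .$$
\end{lemma}

\begin{proof}
Since $I-R_\kappa=\kappa^{-1}AR_\kappa$ and $\langle Av,v\rangle\ge0$, we have $\langle(I-R_\kappa)u,R_\kappa u\rangle\ge0$. This gives the two norm bounds, and also $\langle(I-R_\kappa)v,v\rangle\ge\|(I-R_\kappa)v\|^2$. As $\kappa\partial_\kappa R_\kappa=Q_\kappa$, taking $v=R_\kappa u$ yields $\kappa\partial_\kappa\|R_\kappa u\|^2\ge2\|Q_\kappa u\|^2$. Integrating proves the first formula. For the second, $R_\kappa$ tends to $0$ as $\kappa\to0$ and to $I$ as $\kappa\to\infty$, and $\int_0^1r^3(1-r)^3dr=1/140$.
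\end{proof}

\begin{lemma}\label{L42}
We have $R_\kappa^2u(x)=\int u(x+z)\rho_\kappa(dz)$, where $\rho_\kappa\ge0$, $\omega*\rho_\kappa\le\omega$, and
$$\int J(\rho_\kappa,y)\,\pi(y)dy\le K_1\kappa .$$
\end{lemma}

\begin{proof}
We have $R_\kappa=\alpha_0\sum_{j\ge0}(1+\kappa)^{-j}P^j$ with $\alpha_0=\kappa/(1+\kappa)$. The coefficients sum to $1$, so $\omega*\rho_\kappa\le\omega$. Put $M'=M/(1+\kappa)$ and $\lambda=M+1-M'\ge1$. By the resolvent identity, the kernel of $R_\kappa$ is $\alpha_0\delta_0+\alpha_1r_\lambda$, where $\alpha_1\lambda=\alpha_0M'\le\kappa M$ and $\alpha_0+\alpha_1\le1$. Thus $\rho_\kappa$ is the sum of $\alpha_1^2q_\lambda$ and a measure of mass at most $2\kappa$. By Lemma \ref{L32},
$$\int J(q_\lambda,y)\pi(y)dy=\int_0^\infty Me^{-(M+1)t}\,\EE J(q_\lambda,Z_t)\,dt\le(6+16K)\frac\lambda M .$$
So the integral in question is at most $4\kappa+(6+16K)\kappa$.
\end{proof}

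\begin{proof}[Proof of Proposition $\ref{P41}$]
Put $m=\gamma1_O$ and $\bar m=\EE\Lambda=\int m\,d\omega$.

Step 1: three Hilbert spaces. Let $\cH_0=L^2(\omega)$, with product $\langle\cdot,\cdot\rangle$ and norm $\|\cdot\|$. Let $\cH_1$ be the same space with the equivalent Hilbert norm
$$[u]^2=\int\|u(\cdot+y)-u\|^2\pi(y)dy+(1-\theta)\|u\|^2 .$$
Let $\cH_2$ be the space of functions $\chi=\chi_y(x)$ with
$$\|\chi\|_*^2=\iint\big(\chi_y(x)^2+\chi_y(x+y)^2\big)\,\omega(dx)\,\pi(y)dy<\infty .$$
We have $(Pu)^2\le\theta P(u^2)$ and $\omega*\pi\le\omega$, and $P$ commutes with translations. Hence $P$, acting in $x$, has norm at most $\sqrt\theta$ on all three spaces. Integrating the identity
$$2uAu=\int(u(\cdot+y)-u)^2\pi(y)dy+(1-\theta)u^2+u^2-P(u^2)$$
against $\omega$, we get
\begin{equation}\label{energy}
2\langle Au,u\rangle=[u]^2+u(0)^2 .
\end{equation}
Now take $u=A^{-1}m=\sum_{j\ge0}P^jm$. Then $u(0)=\bar m$, and by the Markov property
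$$\EE\Lambda^2\le2\,\EE\sum_{j=1}^\zeta m(S_j)u(S_j)=2\langle m,u\rangle=[u]^2+\bar m^2 .$$
It therefore suffices to prove $[u]^2\le CK_1\bar m$.

Step 2: $m$ is a divergence up to a controlled error. Define
$$\mathsf D\chi(x)=\int\big(\chi_y(x+y)-\chi_y(x)\big)\pi(y)dy .$$
This operator is bounded from $\cH_2$ to $\cH_0$, and $\mathsf DP=P\mathsf D$. Take
$$\chi_y(x)=1_O(x)\,\frac{G(x-y)-G(x)}{G(x-y)+G(x)}$$
if $x\ne y$ and $G(x-y)<\infty$, and $\chi_y(x)=0$ otherwise. Then $\chi_y$ vanishes at the atoms of $\omega$ and $\omega*\delta_y$. So \eqref{gamma} gives $\|\chi\|_*^2=\bar m$ and, for $f\in\cH_0$,
\begin{align*}
\langle m,f\rangle&=\iint\big(f(x+y)\chi_y(x+y)-f(x)\chi_y(x)\big)\,\omega(dx)\pi(y)dy\\
&=\langle\mathsf D\chi,f\rangle+\iint\big(f(x+y)-f(x)\big)\chi_y(x+y)\,\omega(dx)\pi(y)dy .
\end{align*}
Hence $|\langle m-\mathsf D\chi,f\rangle|\le[f]\sqrt{\bar m}$. Choosing $f=A^{-1}(m-\mathsf D\chi)$ and using \eqref{energy}, we obtain
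\begin{equation}\label{err}
[A^{-1}(m-\mathsf D\chi)]\le2\sqrt{\bar m}.
\end{equation}

Step 3: an estimate at one scale. Let $\vartheta\in\cH_2$. We have
$$\mathsf DR_\kappa^2\vartheta(x)=\iint\vartheta_y(x+z)\,(\rho_\kappa*\delta_y-\rho_\kappa)(dz)\,\pi(y)dy .$$
By the Cauchy--Schwarz inequality and Lemma \ref{L42},
$$|\mathsf DR_\kappa^2\vartheta(x)|^2\le K_1\kappa\iint\vartheta_y(x+z)^2\,(\rho_\kappa*\delta_y+\rho_\kappa)(dz)\,\pi(y)dy .$$
Since $\omega*\rho_\kappa\le\omega$, this gives $\|\mathsf DR_\kappa^2\vartheta\|^2\le K_1\kappa\|\vartheta\|_*^2$. Next, $AQ_\kappa=\kappa(I-R_\kappa)^2$, so \eqref{energy} gives $[Q_\kappa f]^2\le2\kappa\|f\|^2$. The operator $T=A^{-1}\mathsf D:\cH_2\to\cH_1$ satisfies $Q_\kappa^2T=\kappa^{-1}Q_\kappa\mathsf DR_\kappa^2$. Therefore
\begin{equation}\label{scale}
[Q_\kappa^2T\vartheta]\le\sqrt{2K_1}\,\|\vartheta\|_*\qquad\text{for all }\kappa>0 .
\end{equation}

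Step 4: summing the scales. Let $Q_\kappa^\dagger$ be the adjoint of $Q_\kappa$ in $\cH_1$. It is the operator of Lemma \ref{L41} built from the adjoint of $P$. Since $TQ_\kappa=Q_\kappa T$, Lemma \ref{L41} and \eqref{scale} give, for $f\in\cH_1$,
$$[T\chi,f]=140\int_0^\infty[Q_\kappa^2TQ_\kappa\chi,\,Q_\kappa^\dagger f]\,\frac{d\kappa}\kappa\le70\sqrt{2K_1}\,\|\chi\|_*[f].$$
Together with \eqref{err}, this yields $[u]\le(2+70\sqrt{2K_1})\sqrt{\bar m}$.
\end{proof}

\section{Proof of Theorem 1.2}

\begin{proposition}\label{P51}
Assume \eqref{K}. If $E$ is open and $V_E(0)\le1/4$, then $W(E)\le CK_1V_E(0)$.
\end{proposition}

\begin{proof}
We keep the notation of Section 4. Let $p$ be the probability that $S_j\in E$ for some $1\le j\le\zeta$. Then $p\le V_E(0)\le1/4$.

Step 1: the reversed walk. Let $Y_j=S_{\zeta-j}$ for $0\le j<\zeta$, and send $Y_j$ to a cemetery for $j\ge\zeta$. The density of $(Y_0,\dots,Y_j)$ on $\mathcal S^{j+1}$ is
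$$(1-\theta)\,\pi(x_0-x_1)\cdots\pi(x_{j-1}-x_j)\,G(x_j).$$
So $Y$ is a Markov chain with transition density $G(z)\pi(x-z)/G(x)$.

Let $h(x)$ be the probability that this chain, started at $x$, visits $E$ at some time $j\ge0$. Put $O=\{x\in\mathcal S:h(x)>1/2\}\supset E\cap\mathcal S$. By the strong Markov property, $Y$ visits $O$ with probability at most $2p$. With $\Lambda$ as in Proposition \ref{P41}, we get
$$(\EE\Lambda)^2\le\PP(\Lambda>0)\,\EE\Lambda^2\le2p\big((\EE\Lambda)^2+CK_1\EE\Lambda\big).$$
As $p\le1/4$, it follows that $\EE\Lambda\le CK_1p$. Also, from its first visit to $O$ onward, the walk $S$ occupies on average $1/(1-\theta)$ positions. Hence
\begin{equation}\label{clock}
\EE\sum_{j\ge0}\big((5\gamma+1-\theta)1_O\big)(Y_j)\le5\,\EE\Lambda+2p\le CK_1p .
\end{equation}

Step 2: the cost of doubling $G$. For $\alpha>0$ let $k\in C^1$ vanish on $[0,\alpha]$, with $k''=1/\alpha$ on $(\alpha,2\alpha)$ and $k''=0$ on $(2\alpha,\infty)$. Then $0\le k'\le1$, and $k(v)\ge v/4$ for $v\ge2\alpha$. Moreover,
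$$k(v)-k(u)-k'(u)(v-u)\le5\Phi(u,v).$$
Indeed, the left side is at most $(v-u)^2/\max(\alpha,|v-u|)$. It vanishes unless $\min(u,v)\le2\alpha$, and in that case $u+v\le5\max(\alpha,|v-u|)$.

Take $u=G(x)$ and $v=G(x-y)$, and integrate against $\pi$. Since $\pi*G\le G$,
$$\int k(G(x-y))\pi(y)dy\le k(G(x))+\big(5\gamma(x)+1-\theta\big)G(x).$$
Thus the function $F_\alpha=k(G)/G$, extended by $0$ to the cemetery, satisfies
\begin{equation}\label{drift}
\EE[F_\alpha(Y_{j+1})\mid Y_j=x]\le F_\alpha(x)+5\gamma(x)+1-\theta .
\end{equation}
It vanishes where $G=\alpha$, and it is at least $1/4$ where $G\ge2\alpha$.

Step 3: counting the levels. Let $\sigma_1$ be the first $j\ge0$ with $Y_j\in E$. If $\sigma_i<\infty$, let $\tau_i$ be the first $j>\sigma_i$ such that $Y_j\notin O$ or $G(Y_j)\ge2G(Y_{\sigma_i})$. Let $\sigma_{i+1}$ be the first $j\ge\tau_i$ with $Y_j\in E$. Let $\mathcal N\le\zeta$ be the number of finite $\sigma_i$, and let $D_i$ be the event that $\sigma_i<\infty$ and $G(Y_{\tau_i})\ge2G(Y_{\sigma_i})$.

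Apply \eqref{drift} with $\alpha=G(Y_{\sigma_i})$ and stop at $\tau_i$. Since $Y_j\in O$ for $\sigma_i\le j<\tau_i$, summing over $i$ and using \eqref{clock} gives $\sum_i\PP(D_i)\le CK_1p$. If $\sigma_i<\infty$ and $D_i$ fails, then $Y_{\tau_i}\notin O$. Hence
$$\PP(\sigma_{i+1}<\infty)\le\PP(D_i)+\tfrac12\PP(\sigma_i<\infty).$$
Summing, we get $\EE\mathcal N-p\le CK_1p+\frac12\EE\mathcal N$. Therefore
\begin{equation}\label{N}
\EE\mathcal N\le CK_1V_E(0).
\end{equation}

Step 4: return to capacities. Let $B=E\cap\{g>a\}$, which is open. Let $V_B^M(x)$ be the probability that $x+S_j\in B$ for some $0\le j\le\zeta$, and put
$$e_B(x)=1_B(x)\,\PP(x+S_j\notin B\text{ for }1\le j\le\zeta).$$
Decomposing according to the last visit gives $V_B^M=\sum_{j\ge0}P^je_B$, so $\int V_B^M=(M+1)\int e_B$. Likewise, the last of the points $S_1,\dots,S_\zeta$ that lies in $B$ has density $Ge_B$. This point is $Y_{j(a)}$, where $j(a)$ is the first time $Y$ visits $B$. Hence
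$$\int V_B^M\,dx=\frac{M+1}M\,\EE\Big[\frac1{g(Y_{j(a)})};\ j(a)<\infty\Big].$$
Let $w_j=\max_{i\le j}(g1_E)(Y_i)$ and $w_{-1}=0$. Then $j(a)=j$ exactly when $w_{j-1}\le a<w_j$, and in that case $g(Y_j)=w_j$. So
$$\int_0^\infty\!\!\int V^M_{E\cap\{g>a\}}\,dx\,da=\frac{M+1}M\,\EE\sum_{j:\,w_j>w_{j-1}}\frac{w_j-w_{j-1}}{w_j}.$$
Every index in the sum lies in some block $[\sigma_i,\tau_i)$, and there $g(Y_{\sigma_i})\le w_j<2g(Y_{\sigma_i})$. Thus each block contributes at most $2$, and the right side is at most $2(1+1/M)\EE\mathcal N$.

A right continuous path that meets an open set spends positive time in it. Therefore $\liminf_{M\to\infty}V_B^M\ge V_B$. Fatou's lemma, Proposition \ref{P21} (c) and \eqref{N} complete the proof.
\end{proof}

\begin{proof}[Proof of Theorem $\ref{T2}$]
The estimate \eqref{two} follows from Lemma \ref{L21} (iii), Proposition \ref{P21} (e) and Proposition \ref{P51}. By Lemma \ref{L22}, it remains to show that a thin compact set $E$ has $W(E)<\infty$.

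Let $\mathbf e$ be an independent exponential time of rate $\lambda$, where $\lambda$ is so large that $\PP(T_E\le\mathbf e)<1/8$. For $B=(E\setminus\{0\})\cap\{g>a\}$, the Markov property gives
$$V_B(0)\le\PP(T_E\le\mathbf e)+\int r_\lambda V_{\{g>a\}}\,dx .$$
The last term tends to $0$ as $a\to\infty$, because $0\le V_{\{g>a\}}\le1$ and $\int V_{\{g>a\}}\le1/a$. Fix $a$ with $V_B(0)<1/4$. The set $B$ is an increasing union of compact sets not containing $0$. So \eqref{two} and monotone convergence give $W(B)<\infty$. Finally, $W(E)\le a\capa(E)+W(B)<\infty$.
\end{proof}

\section{Proof of Theorem 1.1}

We use the reflected time variable and the process $Z=(X_\Sigma,\Sigma)$ of Section 2. First we construct sets that carry a fixed share of the heat kernel but are unlikely to be hit. Choose $\rho(r)\to0$ so that $\PP(\sup_{t\le2r}|X_t|\ge\rho(r))\to0$ as $r\to0$.

\begin{lemma}\label{L61}
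Let $0<s\le1$ and $\epsilon>0$. There is $c_\epsilon>0$ such that, for every small $r$, some open set $O_r\subset\{|x|<\rho(r),\ r<t<2r\}$ satisfies
$$V_{\overline{O}_r}(0)\le\epsilon,\qquad\iint_{O_r}p_t(x)\,dxdt\ge c_\epsilon r .$$
\end{lemma}

\begin{proof}
Case 1: $s<1$. By scaling, the probability that $\Sigma$ hits $[r,r+\delta r]$ does not depend on $r$. It tends to $0$ with $\delta$, since the position of $\Sigma$ at first passage over a level has a continuous law \cite[Chapter III]{Be}. Take $O_r=\{|x|<\rho(r),\ r<t<r+\delta r\}$ with $\delta$ small.

Case 2: $s=1$. The function $\varphi=\Re\psi$ is continuous and vanishes at $0$. It is unbounded by the Riemann--Lebesgue lemma, and $\sqrt\varphi$ is even and subadditive. Fix an integer $m\ge\max(2,9/\epsilon)$, and choose $\xi_1,\dots,\xi_m$ with $r\varphi(\xi_j)=(mj)^2$. Then $r\varphi(\xi_i-\xi_j)\ge m^2$ for $i\ne j$. Define
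$$\Theta(x,t)=m^{-1/2}\big(e^{i\xi_j\cdot x+it\operatorname{Im}\psi(\xi_j)}\big)_{j=1}^m,\qquad\Theta_t=\Theta(X_t,t).$$
These functions take values in a fixed torus in the unit sphere of $\mathbb C^m$. By compactness, some point $e$ of the torus satisfies $\PP(|\Theta_r-e|<1/4)\ge c_m$, where $c_m>0$ depends only on $m$. On the other hand, $\EE|\langle\Theta_r,e\rangle|^2\le1/m+e^{-m^2}\le2/m$. Since $|\Theta_r-e|\le1$ forces $\Re\langle\Theta_r,e\rangle\ge1/2$, we get
\begin{equation}\label{ball}
\PP(|\Theta_r-e|\le1)\le8/m .
\end{equation}

The martingale $M_h=\exp(i\xi_j\cdot(X_{r+h}-X_r)+h\psi(\xi_j))$ has $|M_h|\ge1$. Hence $|M_h/|M_h|-1|\le|M_h-1|$. Also $\EE|M_h-1|^2=e^{2h\varphi(\xi_j)}-1$. By Doob's inequality, the variable $\mathsf o=\sup_{0\le h\le\delta r}|\Theta_{r+h}-\Theta_r|$ satisfies $\EE\,\mathsf o^2\le4(e^{2\delta m^4}-1)$. It is independent of $X_r$. Choose $\delta=\delta(m)\le1$ so that $\PP(\mathsf o\ge1/4)\le1/m$, and put
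$$O_r=\{(x,t):\ |x|<\rho(r),\ r<t<r+\delta r,\ |\Theta(x,t)-e|<1/2\}.$$
If $Z$ hits $\overline O_r$, then $\mathsf o\ge1/4$ or $|\Theta_r-e|\le1$. By \eqref{ball}, this has probability at most $9/m\le\epsilon$. For $r<t<r+\delta r$, independence gives
$$\PP((X_t,t)\in O_r)\ge c_m/2-\PP(|X_t|\ge\rho(r))\ge c_m/4$$
when $r$ is small. Take $c_\epsilon=\delta c_m/4$.
\end{proof}

\begin{proof}[Proof of Theorem $\ref{T1}$]
By Lemma \ref{L34}, (iii) and (iv) are equivalent, and (ii) trivially implies (i).

Sufficiency: (iii) implies (ii). By Lemma \ref{L34}, $-\mathscr L_1$ satisfies \eqref{K}. By Lemma \ref{L33} with $\phi(z)=z^s$, so does $-\mathscr L_s$. Now apply Theorem \ref{T2} and Lemma \ref{L23}.

Necessity: (i) implies (iii). Suppose that Wiener's criterion holds for $\mathscr L_s$.

\emph{Claim.} For some $\epsilon>0$, the sets of Lemma \ref{L61} satisfy $\limsup_{r\to0}W(O_r)<\infty$.

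Otherwise, for each $i\ge1$ we can choose such a set $O^i\subset\mathcal B_{1/(2i)}$, with $\epsilon=2^{-i-1}$ and $W(O^i)\ge i$. The set $E=\{0\}\cup\bigcup_i\overline{O^i}$ is compact, $V_E(0)\le1/2$, and $W(E)=\infty$. Since $E\subset\{t\ge0\}$, the origin is a boundary point of $\Omega=\mathcal B_1\setminus E$. By Lemmas \ref{L22} and \ref{L23}, it is irregular, although its Wiener series diverges. This contradiction proves the claim.

Fix this $\epsilon$. The constants below do not depend on the small number $r$. For $k\in\mathbb Z$ let $B_k=O_r\cap\{g>2^k\}$, and put
$$u=\sup_k2^{k/2}V^*_{B_k}.$$
By Proposition \ref{P21} (d), $u^2\le g$ everywhere, and $u^2\ge g/2$ on $O_r$. By \eqref{sup} and Lemma \ref{L21} (iv), the energy of $u$ with respect to $\Psi$ is at most
$$\sum_k2^k\capa(B_k)\le2W(O_r)\le C .$$
Moreover $\Re\Psi(\xi,\tau)\ge(\Re\psi(\xi))^s$. This is clear for $s=1$. For $s<1$ it follows from the formula $z^s=c\int_0^\infty(1-e^{-hz})h^{-1-s}dh$.

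By \eqref{gs}, $cr^{s-1}p_t\le g(\cdot,t)\le c_sr^{s-1}p_t$ for $r<t<2r$. Put $v_t=(c_sr^{s-1})^{-1/2}u(\cdot,t)$. Then $0\le v_t\le\sqrt{p_t}$. Lemma \ref{L61} and the energy bound give
$$\frac1r\int_r^{2r}\!\!\int|\widehat{v_t}|^2d\xi\,dt\ge c_0>0,\qquad\frac1r\int_r^{2r}\!\!\int(r\Re\psi)^s|\widehat{v_t}|^2d\xi\,dt\le C_0 .$$
Let $R=(2C_0/c_0)^{1/s}$. By Chebyshev's inequality, the region $\{r\Re\psi\le R\}$ contributes at least $c_0/2$ to the first integral. On this region $|\widehat{p_r}|\ge e^{-R}$. Hence
$$\frac1r\int_r^{2r}\|p_r*\sqrt{p_t}\|_2^2\,dt\ge\frac1r\int_r^{2r}\|p_r*v_t\|_2^2\,dt\ge(2\pi)^{-n}e^{-2R}\,\frac{c_0}2 .$$
This gives condition (v) of Lemma \ref{L34}, and (iii) follows.
\end{proof}

Corollary \ref{C1} follows from Theorem \ref{T1} and Lemma \ref{L35}. For Corollary \ref{C2}, Lemmas \ref{L34} and \ref{L33} give \eqref{K}. The kernel is $g(x,t)=p_t(x)\int\ell e^{-\ell t}m_1(d\ell)$ almost everywhere, and it is unbounded because $p_t\,dx\to\delta_0$ as $t\to0$. So Theorem \ref{T2} applies.

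\begin{thebibliography}{99}\small
\bibitem{AP} B. Avelin and M. Parviainen, Wiener's criterion and resolutivity for the $p$-parabolic equation, arXiv:2610.26466.
\bibitem{Be} J. Bertoin, \emph{L\'evy Processes}, Cambridge University Press, 1996.
\bibitem{BG} R. M. Blumenthal and R. K. Getoor, \emph{Markov Processes and Potential Theory}, Academic Press, 1968.
\bibitem{BS} K. Bogdan and P. Sztonyk, Harnack's inequality for stable L\'evy processes, Potential Anal. 22 (2005), 133--150.
\bibitem{EG} L. C. Evans and R. F. Gariepy, Wiener's criterion for the heat equation, Arch. Rational Mech. Anal. 78 (1982), 293--314.
\bibitem{FGL} E. Fabes, N. Garofalo and E. Lanconelli, Wiener's criterion for divergence form parabolic operators with $C^1$-Dini continuous coefficients, Duke Math. J. 59 (1989), 191--232.
\bibitem{FJK} E. Fabes, D. Jerison and C. Kenig, The Wiener test for degenerate elliptic equations, Ann. Inst. Fourier 32 (1982), 151--182.
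\bibitem{G} N. Garofalo, Wiener's criterion for generalized Kolmogorov equations, arXiv:2611.35592.
\bibitem{GL} N. Garofalo and E. Lanconelli, Wiener's criterion for parabolic equations with variable coefficients and its consequences, Trans. Amer. Math. Soc. 308 (1988), 811--836.
\bibitem{H} W. Hansen, Liouville property, Wiener's test and unavoidable sets for Hunt processes, arXiv:1409.7532.
\bibitem{HT} X. Hu and L. Tang, Wiener's criterion for degenerate parabolic equations, arXiv:2303.08350.
\bibitem{JS} J. Jacod and A. N. Shiryaev, \emph{Limit Theorems for Stochastic Processes}, 2nd ed., Springer, 2003.
\bibitem{JKL} P. Jung, S. Kim and S. Lee, Wiener-type criteria for parabolic equations with two-sided Gaussian bounds, arXiv:2611.31788.
\bibitem{KLL} M. Kim, K.-A. Lee and S.-C. Lee, The Wiener criterion for nonlocal Dirichlet problems, arXiv:2203.16815.
\bibitem{KM} M. Kwa\'snicki and J. Mucha, Extension technique for complete Bernstein functions of the Laplace operator, J. Evol. Equ. 18 (2018), 1341--1379.
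\bibitem{La} J. Lamperti, Wiener's test and Markov chains, J. Math. Anal. Appl. 6 (1963), 58--66.
\bibitem{LSW} W. Littman, G. Stampacchia and H. F. Weinberger, Regular points for elliptic equations with discontinuous coefficients, Ann. Scuola Norm. Sup. Pisa 17 (1963), 43--77.
\bibitem{Mc} A. McIntosh, Operators which have an $H_\infty$ functional calculus, Proc. Centre Math. Anal. Austral. Nat. Univ. 14 (1986), 210--231.
\bibitem{MV} A. Mimica and Z. Vondra\v cek, Unavoidable collections of balls for isotropic L\'evy processes, arXiv:1306.5909.
\bibitem{NS} K. Nystr\"om and O. Sande, Extension properties and boundary estimates for a fractional heat operator, Nonlinear Anal. 140 (2016), 29--37.
\bibitem{Sa} K. Sato, \emph{L\'evy Processes and Infinitely Divisible Distributions}, Cambridge University Press, 1999.
\bibitem{SSV} R. Schilling, R. Song and Z. Vondra\v cek, \emph{Bernstein Functions}, 2nd ed., de Gruyter, 2012.
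\bibitem{ST} P. R. Stinga and J. L. Torrea, Regularity theory and extension problem for fractional nonlocal parabolic equations and the master equation, SIAM J. Math. Anal. 49 (2017), 3893--3924.
\bibitem{TU} G. Tralli and F. Uguzzoni, A Wiener test \`a la Landis for evolutive H\"ormander operators, arXiv:1903.04438.
\bibitem{U} K. Uchiyama, A probabilistic proof and applications of Wiener's test for the heat operator, Math. Ann. 283 (1989), 65--86.
\bibitem{Wa} T. Watanabe, The isoperimetric inequality for isotropic unimodal L\'evy processes, Z. Wahrsch. Verw. Gebiete 63 (1983), 487--499.
\bibitem{WZ} F. Weber and R. Zacher, Li--Yau inequalities for general non-local diffusion equations via reduction to the heat kernel, arXiv:2012.12974.
\bibitem{Wi} N. Wiener, The Dirichlet problem, J. Math. and Phys. 3 (1924), 127--146.
\end{thebibliography}
\end{document}
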